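\documentclass{amsart}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\nT}{\|\cT\|_{\p}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral norms beyond the Perron--Frobenius range]{Spectral norms of nonnegative tensors beyond the Perron--Frobenius range}
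\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69, 15B48, 68Q17, 90C26, 94A17.}
\keywords{Nonnegative tensors, spectral norm, entropy maximization, hypercontractivity, $p$-spectral radius, subexponential algorithms.}

\begin{abstract}
Perron--Frobenius theory governs the $\ell^{p_1},\dots,\ell^{p_d}$ spectral norm of a nonnegative tensor when $\sum_i1/p_i\le1$. We study the remaining exponents. Call them resonant if some of the numbers $1/p_i$ add up to exactly $1$. For nonresonant exponents, we show that all maximizers of a tensor of side $n$ lie near a list of $\exp(n^{o(1)})$ points, and we compute this list, and the norm to polylogarithmically many digits, in time $\exp(n^{o(1)})$. No such list exists in general for resonant exponents. When all exponents equal $p$, we obtain a classification: under the Exponential Time Hypothesis, computing the norm to inverse polynomial accuracy is NP-hard if and only if $p$ is an integer smaller than the order of the tensor. For all exponents, including the Euclidean ones, and every $\sigma>0$, the norm can be approximated within a constant factor in time $\exp(n^\sigma)$.
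\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivations}
Let $\cT=[t_{a_1,\dots,a_d}]$ be a nonnegative tensor of order $d$ and side $n$, and let $\p=(p_1,\dots,p_d)\in(1,\infty)^d$. The spectral norm
\begin{equation}\label{defnorm}
\nT=\max\Big\{\sum_{a_1,\dots,a_d}t_{a_1,\dots,a_d}\,x_1(a_1)\cdots x_d(a_d):\ x_i\ge0,\ \|x_i\|_{p_i}=1\Big\}
\end{equation}
is the largest singular value of $\cT$ in the sense of Lim \cite{Lim05}. Special cases are the Euclidean spectral norm, the $p\to q$ norms of nonnegative matrices, the best constants in hypercontractive and Brascamp--Lieb inequalities on finite sets, and, for $p\ge2$, the $p$-spectral radius of a hypergraph \cite{KLM14,Nik19}.

The range $\sum_i1/p_i\le1$ is well understood. Under an irreducibility assumption the maximizer is unique \cite{FGH13,GTH19}, and the problem is convex after a change of variables; see \cite{FG23}, and \cite{BV11,PS26} for matrices. Friedland and Gaubert \cite{FG18} expressed the spectral radius, which belongs to this range, as the value of a concave entropy maximization problem. They contrasted this with the hardness of the spectral norm.

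When $\sum_i1/p_i>1$, uniqueness and convexity both fail. The Euclidean norm of a nonnegative tensor of order three is NP-hard to compute \cite{Nes03,HL13}, and one might expect the same throughout this range. The known algorithms give the following. For forms of degree $d$ with nonnegative coefficients on the Euclidean sphere, Bhattiprolu et al.\ \cite{BGGLT17} reach a ratio of order $(n/k)^{d/4-1/2}$ in time $n^{O(k)}$, so that a constant ratio costs exponential time. Barak, Kelner and Steurer \cite{BKS14} run in quasi-polynomial time, which is essentially optimal \cite{LW26}, but their error is additive and proportional to the norm of a flattening. For $p\to q$ norms with $p<q$, the algorithms of \cite{BBH12,JWX26} need time exponential in a fixed power of $n$, and the guarantee of \cite{ABH26} is additive.

\subsection{Main results}
We say that $\p$ is \emph{resonant} if $\sum_{i\in S}1/p_i=1$ for some $S\subseteq\{1,\dots,d\}$. Almost every $\p$ is nonresonant, and so is every $p\to q$ norm with $p\ne q$. Put
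\[
s(n)=\exp\sqrt{\log n\,\log\log n}=n^{o(1)}.
\]

Our first result is a substitute for the uniqueness of the Perron vector. If $\p$ is nonresonant, then all the maximizers and near maximizers of \eqref{defnorm} are close to a list of at most $\exp(s(n)^{O(1)})$ points (Theorem~\ref{thm:list} and Corollary~\ref{cor:list}). No irreducibility or positivity is assumed. For every resonant $\p$ the statement is false (Example~\ref{ex:res}).

The list can be computed and then refined. For nonresonant $\p$ and any fixed $\kappa$, we compute $\nT$ with relative error $\exp(-(\log n)^\kappa)$ in time $\exp(s(n)^{O(1)})$ (Theorem~\ref{thm:main}). So this problem is not NP-hard, unless the Exponential Time Hypothesis (ETH) \cite{IP01} fails. We match this with a hardness theorem. If $p_1=\dots=p_d=p$ and ETH holds, then approximating $\nT$ within a factor $1+1/n$ is
\[
\text{NP-hard if and only if } p\in\{2,3,\dots,d-1\}
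\]
(Corollary~\ref{cor:dich}). For tensors of order three, $p=2$ is thus the only NP-hard exponent in $(1,\infty)$.

Resonant exponents still admit subexponential approximation. For every $\p$ and every $\sigma\in(0,1)$, we approximate $\nT$ within a factor $(2/\sigma)^{O(1/\sigma)}$ in time $\exp(n^\sigma)$ (Theorem~\ref{thm:const}). We do not obtain a factor $1+\varepsilon$ for the Euclidean norm, and we do not classify the resonant tuples with unequal exponents. Our algorithms are exhaustive searches, and are not meant to be practical.

The proofs start from the entropic form of \eqref{defnorm}, which is the duality of Carlen and Cordero-Erausquin \cite{CC09} and the analogue of the formula in \cite{FG18}. We then solve a sequence of control problems in which information about the maximizer is sold at a decreasing price. Nonresonance enters through a strict entropy inequality for slowly moving martingales. Several ingredients have known antecedents. The grafting move of \S\ref{sec:control} is a form of the copy construction of Zhang and Yeung \cite{ZY98}, and the ordering by price is modelled on filtrations by critical subspaces, as in \cite{BCCT08}. The sampling step is a soft covering argument \cite{Wyn75}. The local analysis uses a Moser-type iteration, and a search along a top eigenspace in the spirit of \cite{ABS15}.

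\subsection{Organization of the paper}
In \S\ref{sec:entropy} we fix notation and recall the entropic characterization of the norm. In \S\ref{sec:slow} we prove the martingale inequality. In \S\ref{sec:control} we show how an inequality of this type lets one improve any guess of a maximizer. We deduce the list theorem in \S\ref{sec:list}, and we reach high accuracy in \S\ref{sec:local}. Resonant exponents and the classification are treated in \S\ref{sec:res}.

\section{Entropic characterization of the spectral norm}\label{sec:entropy}

The order $d\ge2$ and the rational exponents $p_i\in(1,\infty)$ are fixed. Set
\[
\theta_i=1/p_i,\qquad \theta(S)=\sum_{i\in S}\theta_i,\qquad \Theta=\theta([d]),\qquad \tau=\min_{S\subseteq[d]}|\theta(S)-1|,\qquad \Lambda=\log n,
\]
where $[d]=\{1,\dots,d\}$. Thus $\p$ is nonresonant exactly when $\tau>0$, and always $\tau<1$. The letter $C$ denotes positive constants that may change from line to line. They depend only on $\p$ and on the fixed exponent ($m$ or $\kappa$) in the statement at hand. We assume that $\cT\neq0$ and, padding with zeros, that $n$ is large. In algorithmic statements $\cT$ is rational, and running times omit a factor polynomial in its bit size.

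Let $\Omega=[n]^d$, with elements $\ba=(a_1,\dots,a_d)$. A distribution $\nu$ on $\Omega$ has marginals $\nu_1,\dots,\nu_d$. We write $H$ for entropy and $\KL{\cdot}{\cdot}$ for relative entropy. Let $\Gamma$ be the set of $d$-tuples $\gamma=(\gamma_i)$ of distributions on $[n]$. Substituting $x_i=\gamma_i^{\theta_i}$ in \eqref{defnorm} gives $\nT=\max_\Gamma Z$, where
\[
Z(\gamma)=\sum_{\ba}t_\ba\prod_i\gamma_i(a_i)^{\theta_i}.
\]
When $Z(\gamma)>0$, we define the deficit of $\gamma$ and a distribution on $\Omega$ by
\[
\delta(\gamma)=\log\frac{\nT}{Z(\gamma)},\qquad \rho^\gamma(\ba)=\frac{t_\ba\prod_i\gamma_i(a_i)^{\theta_i}}{Z(\gamma)}.
\]
The definition of the norm yields, for all functions $f_i\ge0$ on $[n]$,
\begin{equation}\label{BL}
\E_{\rho^\gamma}\prod_if_i(a_i)^{\theta_i}\le e^{\delta(\gamma)}\prod_i(\E_{\gamma_i}f_i)^{\theta_i}.
\end{equation}
For a distribution $\nu$ on $\Omega$, put
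\[
g(\nu)=\log\nT-\sum_\ba\nu(\ba)\log\frac{t_\ba}{\nu(\ba)}+\sum_i\theta_iH(\nu_i),\qquad
\Phi(\nu,\gamma)=\sum_i\theta_i\KL{\nu_i}{\gamma_i}.
\]

\begin{lemma}\label{lem:ent}
We have $g\ge0$, and, whenever $Z(\gamma)>0$,
\begin{equation}\label{basic}
\KL{\nu}{\rho^\gamma}=\Phi(\nu,\gamma)+g(\nu)-\delta(\gamma).
\end{equation}
If $\pi$ maximizes $Z$, then $\mu=\rho^\pi$ satisfies $g(\mu)=0$ and has marginals $\pi_i$.
\end{lemma}
\begin{proof}
Identity \eqref{basic} follows by expanding $\log\rho^\gamma$. If $g(\nu)<\infty$, take for $\gamma$ the marginals of $\nu$ to get $g(\nu)\ge\delta(\gamma)\ge0$. Taking $\nu=\rho^\gamma$ gives $\Phi(\rho^\gamma,\gamma)+g(\rho^\gamma)=\delta(\gamma)$, which implies the last claim.
\end{proof}

All random objects below are defined on finite probability spaces. If $\nu$ is a random distribution with mean $\mu$, we set
\[
B=\E\KL{\nu}{\mu}=H(\mu)-\E H(\nu),\qquad B^i=\E\KL{\nu_i}{\mu_i}=H(\mu_i)-\E H(\nu_i).
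\]
Then $B\le d\Lambda$, and
\begin{equation}\label{meang}
\E g(\nu)=g(\mu)+B-\sum_i\theta_iB^i .
\end{equation}

\section{An entropy inequality for slow martingales}\label{sec:slow}

Let $N\geq 1$ be an integer. An \emph{$N$-slow martingale} of length $\ell$ is a martingale $\nu^0=\mu,\nu^1,\dots,\nu^\ell$ of distributions on $\Omega$ such that $\nu^{t+1}\ge(1-1/N)\nu^t$ entrywise. The quantities $B$ and $B^i$ refer to its final term.

By \eqref{meang} we always have $\sum_i\theta_iB^i\le B+g(\mu)$. Nonresonance and slowness together make this inequality strict.

\begin{proposition}\label{prop:slow}
Let $\p$ be nonresonant, let $C\le N\le n$, and put $c=\dfrac{\tau\log N}{12(d+1)\Lambda}$. Every $N$-slow martingale of length $\ell$ starting at $\mu$ satisfies
\[
\sum_i\theta_iB^i\le(1-c)B+g(\mu)+C\ell N^{-1-\tau/4}+1/n .
\]
\end{proposition}
\begin{proof}
We may assume that $g(\mu)<\infty$. Define
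\[
\Psi(\nu)=\sum_\ba\Big(\frac{\nu(\ba)}{\mu(\ba)+n^{-d-1}}\Big)^{c}\,\frac{t_\ba}{\nT}\prod_i\nu_i(a_i)^{\theta_i}.
\]
Then $\Psi(\mu)\le1$. The first factor is at most $N^{\tau/12}$. Hence, for $S\subseteq[d]$ and $U_i\subseteq[n]$, the terms with $a_i\in U_i$ for all $i\in S$ contribute at most
\begin{equation}\label{part}
N^{\tau/12}\prod_{i\in S}\nu_i(U_i)^{\theta_i}.
\end{equation}
In particular $\Psi\le N^{\tau/12}$.

We show that $\Psi$ is almost a supermartingale. Consider one step $\nu\to\nu'$, conditionally on the past. Let $\eta=N^{-\tau/3}$, and let $U_i$ be the random set $\{a:\nu_i'(a)>(1+\eta)\nu_i(a)\}$. Since $\sum_a(\nu'_i(a)-\nu_i(a))_+\le1/N$, we have $\nu_i'(U_i)\le2/(\eta N)$.

Only the support of $\nu$ contributes to $\Psi(\nu')$. For $\ba$ in this support, put
\[
u_0=\frac{\nu'(\ba)}{\nu(\ba)},\qquad u_i=\frac{\nu_i'(a_i)}{\nu_i(a_i)},\qquad S=\{i:a_i\in U_i\}.
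\]
Each $u_j$ has mean $1$ and is at least $1-1/N$, so $\E|u_j-1|\le2/N$. The term of $\Psi$ indexed by $\ba$ gets multiplied by $u_0^c\prod_iu_i^{\theta_i}$.

Suppose that $\theta(S)<1$. Then $c+\theta(S)\le1$, and the arithmetic-geometric mean inequality gives
\[
u_0^c\prod_{i\in S}u_i^{\theta_i}\le1+c(u_0-1)+\sum_{i\in S}\theta_i(u_i-1).
\]
For $i\notin S$ we have $|u_i-1|\le\eta$ and $u_i^{\theta_i}\le e^{\theta_i(u_i-1)}$. Multiplying these bounds, we get
\[
u_0^c\prod_{i}u_i^{\theta_i}\le1+c(u_0-1)+\sum_{i}\theta_i(u_i-1)+C\eta\sum_{j=0}^d|u_j-1|.
\]
The right side is nonnegative whatever $S$ is, and its mean is at most $1+C\eta/N$.

In the remaining terms $\theta(S)\ge1+\tau$, by nonresonance. By \eqref{part}, they contribute at most $CN^{\tau/12}(\eta N)^{-1-\tau}$ to $\Psi(\nu')$. As $(\eta N)^{-1-\tau}\le N^{-1-\tau/3}$, we obtain
\[
\E\Psi(\nu')\le\Psi(\nu)+CN^{-1-\tau/4}.
\]

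Thus $\log\E\Psi(\nu^\ell)\le C\ell N^{-1-\tau/4}$. Now view $\E\Psi(\nu^\ell)$ as an average over $\nu^\ell$ and over $\ba$ drawn from $\nu^\ell$. Jensen's inequality gives
\[
\log\E\Psi(\nu^\ell)\ge-\E g(\nu^\ell)+cB-c\sum_\ba\mu(\ba)\log\Big(1+\frac{n^{-d-1}}{\mu(\ba)}\Big)\ge-\E g(\nu^\ell)+cB-\frac1n.
\]
We conclude by \eqref{meang}.
\end{proof}

\section{Improving a guess by optimal control}\label{sec:control}

In this section $\p$ is arbitrary. For distributions $Q',Q$ on $\Omega$, we define the \emph{graft}
\[
(Q'\ltimes_iQ)(\ba)=Q_i'(a_i)\,Q(\ba\mid a_i),
\]
where the conditional law is taken to be uniform if $Q_i(a_i)=0$. Let $\1_\ba$ be the point mass at $\ba$. We say that $Q'$ is \emph{obtained from $Q$ in $\ell$ moves} if it is the last term of a sequence that starts with $Q$ and has at most $\ell$ further terms, each of the form
\[
(1-1/N)Q^{1}+\1_\ba/N\qquad\text{or}\qquad Q^{1}\ltimes_iQ^{2},
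\]
with $Q^1,Q^2$ earlier terms.

Fix integers $N\ge1$ and $55\le M\le n$, and reals $b,\vartheta\in(0,1]$. Put
\begin{equation}\label{params}
r_0=\frac{16\Lambda}{\log M},\qquad L=\Big\lceil\frac{\log(1+r_0/\vartheta)}{\log(1+b)}\Big\rceil,\qquad \ell_*=\Big\lceil\frac{2^L(L+1)N\Lambda^2}{b\vartheta}\Big\rceil .
\end{equation}
Let $\cN(\gamma)\subset\Gamma$ consist of all the tuples
\begin{equation}\label{neighbour}
\gamma_i'=(1-1/n)\bar Q_i+1/n^2,
\end{equation}
where $\bar Q$ is an average of $M$ distributions, each obtained from $\rho^\gamma$ in $\ell_*$ moves. We have $|\cN(\gamma)|\le(n\ell_*)^{CM\ell_*}$.

Each element of $\cN(\gamma)$ can be computed with entrywise relative error $1/n$ in time polynomial in $n\ell_*$. Indeed, the moves involve no subtraction, and each one multiplies the relative error by at most a constant. So floating point arithmetic with $O(\ell_*+\Lambda)$ digits suffices. This rounding changes $\Phi(\mu,\gamma')$ by $O(1/n)$.

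The set $\cN(\gamma)$ is defined without reference to the target $\mu$. Nevertheless it contains a better approximation of $\mu$.

\begin{proposition}\label{prop:improve}
Let $c\in[0,1)$ and $\xi\ge0$. Suppose that
\begin{equation}\label{hyp}
\sum_i\theta_iB^i\le(1-c)B+\xi
\end{equation}
for every $N$-slow martingale of length at most $\ell_*$ starting at $\mu$. If $A_*:=\KL{\mu}{\rho^\gamma}\le\Lambda^2-1$, then some $\gamma'\in\cN(\gamma)$ satisfies
\[
\Phi(\mu,\gamma')\le(1-c)A_*+r_0\xi+Cb(A_*+\vartheta\Lambda)+C\Lambda M^{-1/4}.
\]
\end{proposition}
\begin{proof}
A \emph{scheme} of length $\ell$ is an $N$-slow martingale $\nu^0=\mu,\dots,\nu^\ell$, together with a random distribution $Q$ which is known at time $\ell$ and is always obtained from $\rho^\gamma$ in $\ell$ moves. Besides $B$ and $B^i$, we attach to it the errors
\[
A=\E\KL{\nu^\ell}{Q},\qquad A^i=\E\KL{\nu_i^\ell}{Q_i}\le A.
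\]
An \emph{extension} continues the martingale up to a time $\ell'\ge\ell$, possibly on a larger probability space, and replaces $Q$ by a distribution obtained from $Q$ in $\ell'-\ell$ moves. An extension of an extension is an extension. One should think of $Q$ as a computable guess for $\nu^\ell$, and of $B$ as the amount of information bought to improve the guess.

\emph{Step 1: a chain of schemes.} Let $\eta=b\vartheta/(L+1)$. For $0\le j\le L$, set
\[
r_j=\max\{(r_0+\vartheta)(1+b)^{-j}-\vartheta,\,0\},\qquad \zeta_j=2^{j-L}\eta/N .
\]
Then $r_L=0$ and $0\le r_j-r_{j+1}\le b(r_{j+1}+\vartheta)$.

Let $\cW_{-1}$ be the scheme $(\mu,\rho^\gamma)$ of length $0$. For $j=0,\dots,L$, let $\cW_j$ be an extension of $\cW_{j-1}$ that minimizes the cost $A+r_jB+\zeta_j\ell$ up to $\eta$. Then $\cW_j$ also minimizes this cost up to $\eta$ among its own extensions. We give the data of $\cW_j$ the subscript $j$, and we put
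\[
\alpha_j=A_j-A_{j+1},\qquad\beta_j=B_{j+1}-B_j\ge0,\qquad\lambda_j=\ell_{j+1}-\ell_j .
\]
We define $\alpha_j^i,\beta_j^i$ in the same way from $A^i,B^i$.

Comparing $\cW_j$ and $\cW_{j+1}$ under the two costs gives
\begin{align}
\alpha_j&\ge r_{j+1}\beta_j+\zeta_{j+1}\lambda_j-\eta&&(-1\le j<L),\label{low}\\
\alpha_j&\le r_j\beta_j+\zeta_j\lambda_j+\eta&&(0\le j<L).\notag
\end{align}
Since $\zeta_{j+1}=2\zeta_j$, it follows that, for $0\le j<L$,
\begin{equation}\label{len}
\zeta_j\lambda_j\le(r_j-r_{j+1})\beta_j+2\eta .
\end{equation}
Summing \eqref{low}, we get $\zeta_0\ell_L\le A_*+1$, whence $\ell_L\le\ell_*$. We also get
\begin{equation}\label{XY}
X:=\sum_{j=-1}^{L-1}r_{j+1}\beta_j\le A_*+b\vartheta,\qquad
Y:=\sum_{j=0}^{L-1}(r_j-r_{j+1})\beta_j\le b(X+\vartheta d\Lambda).
\end{equation}

The last error $A_L$ is small. To see this, extend $\cW_L$ by $N$ steps as follows. At each step, draw $\ba$ from the current $\nu$, and replace $(\nu,Q)$ by $(1-1/N)(\nu,Q)+(\1_\ba,\1_\ba)/N$. By joint convexity of relative entropy, the new error is at most $A_L/e$. As $r_L=0$, we have $A_L\le A_L/e+\zeta_LN+\eta$. Hence $A_L\le4\eta$.

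\emph{Step 2: grafting.} Fix $i$ and $0\le j<L$. Let $(\nu,Q)$ and $(\nu',Q')$ be the final pairs of $\cW_j$ and $\cW_{j+1}$, and let $(\nu^t)$ be the martingale of $\cW_{j+1}$. The distributions $\nu^t\ltimes_i\nu$, for $\ell_j\le t\le\ell_{j+1}$, start at $\nu$ and depend linearly on $\nu^t$. So they continue $\cW_j$ as an $N$-slow martingale. Add one idle step, and take $Q'\ltimes_iQ$ as the new guess. This defines an extension of $\cW_j$ by $\lambda_j+1$ steps.

By the chain rule,
\[
\KL{\nu'\ltimes_i\nu}{Q'\ltimes_iQ}=\KL{\nu_i'}{Q'_i}+\sum_a\nu'_i(a)\,D\big(\nu(\cdot\mid a_i=a)\,\big\|\,Q(\cdot\mid a_i=a)\big).
\]
The conditional mean of $\nu_i'$ at time $\ell_j$ is $\nu_i$. So the extension has error $A_{j+1}^i+(A_j-A_j^i)=A_j-\alpha_j^i$. The same computation, with $\mu$ in place of $Q$ and $Q'$, shows that its value of $B$ is $B_j+\beta_j^i$. The near optimality of $\cW_j$ and \eqref{len} now give
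\[
\alpha_j^i\le r_j\beta_j^i+\zeta_j(\lambda_j+1)+\eta\le r_j\beta_j^i+(r_j-r_{j+1})\beta_j+4\eta .
\]

We sum over $j$, use $A_L^i\le4\eta$, and sum by parts:
\[
A_0^i+r_0B_0^i\le\sum_{j=1}^L(r_{j-1}-r_j)B_j^i+Y+4b\vartheta .
\]
The weights $r_{j-1}-r_j$ are nonnegative and add up to $r_0$, and $\sum_{j=1}^L(r_{j-1}-r_j)B_j=X+Y$. Apply \eqref{hyp} to each $\cW_j$ and use \eqref{XY}. This gives
\begin{equation}\label{top}
\sum_i\theta_i(A_0^i+r_0B_0^i)\le(1-c)A_*+r_0\xi+Cb(A_*+\vartheta\Lambda).
\end{equation}

\emph{Step 3: sampling.} Let $(\nu,Q)$ be the final pair of $\cW_0$, and let $(\bar\nu,\bar Q)$ be the average of $M$ independent copies of it. Define $\gamma'\in\cN(\gamma)$ by \eqref{neighbour}. We have $0\le-\log\gamma_i'\le2\Lambda$ and $-\log\gamma_i'\le-\log\bar Q_i+2/n$. By convexity, $\E H(\bar\nu_i)\le H(\mu_i)$ and $\E\KL{\bar\nu_i}{\bar Q_i}\le A_0^i$. Hence
\[
\E\KL{\mu_i}{\gamma_i'}\le A_0^i+2/n+2\Lambda\,\E\|\bar\nu_i-\mu_i\|_1 .
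\]

For $a$ in the support of $\mu_i$, the variable $y=\nu_i(a)/\mu_i(a)$ has mean $1$. Split it according to whether $y\le\sqrt M$. The lower part has variance at most $\sqrt M$. The upper part is at most $4(y\log y-y+1)/\log M$, since $\log M\ge4$. Averaging the $M$ copies, and summing over $a$ with weights $\mu_i(a)$, we get
\[
\E\|\bar\nu_i-\mu_i\|_1\le M^{-1/4}+8B_0^i/\log M .
\]
Thus $\E\KL{\mu_i}{\gamma'_i}\le A_0^i+r_0B_0^i+C\Lambda M^{-1/4}$. By \eqref{top}, some value of $\gamma'$ satisfies the required bound.
\end{proof}

\section{Localization of the near maximizers}\label{sec:list}

\begin{theorem}\label{thm:list}
Let $\p$ be nonresonant and let $m\ge1$. In time $\exp(s(n)^C)$, one can compute a list $\cL\subset\Gamma$ of tuples with entries at least $n^{-3}$, such that every distribution $\mu$ on $\Omega$ satisfies
\[
\min_{\gamma\in\cL}\Phi(\mu,\gamma)\le\Lambda\,g(\mu)+\Lambda^{-m}.
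\]
\end{theorem}
\begin{proof}
Take $N=M=\lceil s(n)^K\rceil$, with a constant $K$ to be chosen. Take $c$ as in Proposition~\ref{prop:slow}, and $\vartheta=\Lambda^{-m-2}$. Let $b$ be a small constant multiple of $c$, so that $Cb\le c/2$ in Proposition~\ref{prop:improve}. By \eqref{params},
\[
L\le\frac{C\log\Lambda}{b}\le\frac{C\Lambda\log\Lambda}{\log N}\le\frac{C\log N}{K^2}.
\]
We fix $K$ so large that $\ell_*\le N^{1+\tau/8}$. Proposition~\ref{prop:slow} then gives \eqref{hyp} with $\xi=g(\mu)+CN^{-\tau/8}$.

Let $\cL$ consist of the uniform tuple and of all tuples reached from it by at most $\lceil\Lambda\rceil$ rounds $\gamma\to\gamma'\in\cN(\gamma)$, with the rounding described in \S\ref{sec:control}. It is computed in time $\exp(N^3)$.

The uniform tuple has $\Phi\le\Theta\Lambda$, so we may assume that $g(\mu)\le\Theta$. Suppose that $\Phi(\mu,\gamma)\le\Theta\Lambda+1$. By \eqref{basic} we have $A_*\le\Phi(\mu,\gamma)+g(\mu)$. Proposition~\ref{prop:improve} therefore provides $\gamma'\in\cN(\gamma)$ such that, even after rounding,
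\[
\Phi(\mu,\gamma')\le(1-c/2)\Phi(\mu,\gamma)+(1+r_0)g(\mu)+c\Lambda^{-m-1}.
\]
We have $2(1+r_0)/c\le C\Lambda^2/\log^2N\le\Lambda$. So the fixed point of this affine recursion is at most $\Lambda g(\mu)+2\Lambda^{-m-1}$. In particular, the bound $\Phi\le\Theta\Lambda+1$ persists. After $\lceil\Lambda\rceil$ rounds, $\Phi$ exceeds the fixed point by at most $\Theta\Lambda e^{-c\Lambda/2}\le\Lambda^{-m-1}$.
\end{proof}

\begin{corollary}\label{cor:list}
Let $\p$, $m$ and $\cL$ be as in Theorem~\ref{thm:list}. Suppose that nonnegative unit vectors $x_1,\dots,x_d$ achieve at least $e^{-\delta}\nT$ in \eqref{defnorm}. Then some $\gamma\in\cL$ satisfies
\[
\|x_i-\gamma_i^{\theta_i}\|_{p_i}^{2p_i}\le C(\delta\Lambda+\Lambda^{-m})\qquad\text{for all }i\in[d].
\]
\end{corollary}
\begin{proof}
Let $\pi_i=x_i^{p_i}$ and $\mu=\rho^\pi$. By \eqref{basic}, $\Phi(\mu,\pi)+g(\mu)\le\delta$. Choose $\gamma$ by Theorem~\ref{thm:list}. Pinsker's inequality, applied to $(\mu_i,\pi_i)$ and to $(\mu_i,\gamma_i)$, gives $\|\pi_i-\gamma_i\|_1^2\le C(\delta\Lambda+\Lambda^{-m})$. Finally, $|u-v|^p\le|u^p-v^p|$ for $u,v\ge0$.
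\end{proof}

\section{Computing the norm to high accuracy}\label{sec:local}

\begin{theorem}\label{thm:main}
Let $\p$ be nonresonant, let $\kappa\ge1$, and put $\varepsilon=\exp(-\Lambda^\kappa)$. In time $\exp(s(n)^C)$, one can compute a list that contains, for every maximizer $\pi$ of $Z$, a tuple $\gamma$ with $\sum_i\theta_i\KL{\pi_i}{\gamma_i}\le\varepsilon$. The best tuple of the list satisfies $Z(\gamma)\ge e^{-\varepsilon}\nT$.
\end{theorem}

We shall refine the list of Theorem~\ref{thm:list} by a damped power method, interrupted a few times by a move along a dominant direction of the linearized problem. In the next two subsections, constants depend on $\p$ and $\kappa$ only.

\subsection{Regularity of the dominant eigenspace}
Let $\gamma\in\Gamma$ have entries at least $\varepsilon^2/n$, and suppose that $\delta(\gamma)\le1$. Write $\rho=\rho^\gamma$ and $q_i=\rho_i/\gamma_i$. Choose sets $I_i\subseteq[n]$ with
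\[
\{q_i\notin[\tfrac12,2]\}\subseteq I_i\subseteq\{q_i\notin[\tfrac23,\tfrac32]\}.
\]
For a tuple $k=(k_1,\dots,k_d)$ of real functions on $[n]$, and for $r>0$, put
\[
\|k\|_r=\Big(\sum_i\theta_i\E_{\rho_i}|k_i|^r\Big)^{1/r},\qquad\bar k(\ba)=\sum_i\theta_ik_i(a_i).
\]
Let $\cH$ be the space of tuples such that each $k_i$ vanishes on $I_i$, with the inner product of $\|\cdot\|_2$. Define a symmetric operator $W$ on $\cH$ by $\langle k,Wk'\rangle=\E_\rho[\bar k\,\bar k']$. Its spectrum lies in $[0,\Theta]$.

Choose a threshold in $[1-\tau/4,1-\tau/8]$. Let $\cE$ be the span of the eigenvectors with eigenvalue above this threshold, and let $P$ be the orthogonal projection onto $\cE$. Then
\begin{equation}\label{quad}
\E_\rho\bar k^2\le(1-\tau/8)\|k\|_2^2+\Theta\|Pk\|_2^2\qquad(k\in\cH).
\end{equation}

\begin{lemma}\label{lem:flat}
Every $k\in\cE$ satisfies $\|k\|_\infty\le\Lambda^C\|k\|_2$.
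\end{lemma}
\begin{proof}
We first show that, for $k\in\cH$ and $r\ge1$,
\begin{equation}\label{median}
(\E_\rho|\bar k|^r)^{1/r}\le(1-\tau)^{1-1/r}\|k\|_r+C\|k\|_{r/(1+\tau)},
\end{equation}
with $C$ independent of $r$. Let $w=w(\ba)\ge0$ be the least number such that $\theta(\{i:|k_i(a_i)|>w\})<1$. These indices have total weight at most $1-\tau$. By H\"older's inequality,
\[
|\bar k(\ba)|\le(1-\tau)^{1-1/r}\Big(\sum_i\theta_i|k_i(a_i)|^r\Big)^{1/r}+\Theta w .
\]
If $w>0$, then $S=\{i:|k_i(a_i)|\ge w\}$ has $\theta(S)\ge1+\tau$, and $w^r\le\prod_{i\in S}|k_i(a_i)|^{r\theta_i/\theta(S)}$. Sum over all such $S$ and apply \eqref{BL}, noting that $\gamma_i\le2\rho_i$ outside $I_i$. With Jensen's inequality, this gives $\E_\rho w^r\le C\|k\|_{r/(1+\tau)}^r$, which proves \eqref{median}.

Assume that $\cE\ne0$, and let $F_r=\max\{\|k\|_r:k\in\cE,\ \|k\|_2=1\}$. Fix $r\ge2$, and put $r'=r/(1+\tau)$ and $r^*=r/(r-1)$. Let $\psi$ attain $F_r$. Write $\psi=W\varphi$, with $\varphi\in\cE$ and $\|\varphi\|_2\le(1-\tau/4)^{-1}$. Let $\chi=|\psi|^{r-1}\operatorname{sgn}\psi$. Then $F_r^r=\E_\rho[\bar\chi\bar\varphi]$. Apply H\"older's inequality, and then \eqref{median} with the exponents $r^*$ and $r$:
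\[
F_r^r\le\big(F_r^{r-1}+CF_{r'}^{r-1}\big)\,\frac{(1-\tau/2)F_r+CF_{r'}}{1-\tau/4}.
\]
As $(1-\tau/2)/(1-\tau/4)<1$ and $r-1\ge1$, this forces $F_r\le CF_{r'}$. Since $F_r\le C$ for $1\le r\le2$, iteration gives $F_r\le Cr^C$.

Each point outside $I_i$ has $\rho_i$-mass at least $\varepsilon^2/(2n)$. So $\|k\|_\infty\le C\|k\|_r$ for $r=3\Lambda^\kappa$, and the lemma follows.
\end{proof}

For $v=(i,a)$ with $a\notin I_i$, let $\varphi^v\in\cE$ be defined by $\langle\varphi^v,k\rangle=(Pk)_i(a)$ for all $k\in\cH$. Applying Lemma~\ref{lem:flat} twice, we get $\|\varphi^v\|_\infty\le\Lambda^C$. Moreover,
\begin{equation}\label{kernel}
\max_v|\langle\varphi^v,k\rangle|\ge\|Pk\|_2/\sqrt\Theta .
\end{equation}
We put $\psi_j^v=q_j\varphi_j^v$ for $j\in[d]$, so that $|\psi^v_j|\le\Lambda^C$.

\subsection{Descent directions}
Fix a maximizer $\pi$ of $Z$, and write $\Phi=\sum_i\theta_i\KL{\pi_i}{\gamma_i}$. By Lemma~\ref{lem:ent}, $\delta(\gamma)\le\Phi$. Define
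\[
G_0=\sum_i\theta_i(\E_{\pi_i}q_i-1),\qquad G_v=\sum_i\theta_i(\E_{\pi_i}\psi_i^v-\E_{\gamma_i}\psi_i^v).
\]
These are the rates at which $\Phi$ decreases when the $\gamma_i$ move towards the $\rho_i$, or are tilted by the $\psi_i^v$.

\begin{lemma}\label{lem:descent}
There is a constant $m$, depending on $\p$ and $\kappa$, with the following property. If $\Phi\le\Lambda^{-m}$, then either $G_0\ge\Lambda^{-C}\Phi$, or $|G_v|\ge\Lambda^{-C}\sqrt\Phi$ for some $v$.
\end{lemma}
\begin{proof}
Put $f_i=\pi_i/\gamma_i$, $k_i=\sqrt{f_i}-1$, and $F(\ba)=\prod_if_i(a_i)^{\theta_i}$. Let $z=\E_\rho F=e^{\delta(\gamma)}$, so that $0\le z-1\le2\Phi$ and $\rho^\pi=F\rho/z$. Set
\[
h=\sum_i\theta_i\E_{\gamma_i}k_i^2,\qquad u=z-1+\|k\|_2^2 .
\]
Hellinger distance is dominated by relative entropy, so $h\le\Phi$. Conversely, $f\log f-f+1\le C(1+\log_+f)(\sqrt f-1)^2$ and $f_i\le n/\varepsilon^2$. Hence $\Phi\le C\Lambda^\kappa h$.

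\emph{Step 1: exceptional sets.} Replacing $\gamma_i$ by $\rho_i$ multiplies $Z$ by $\E_{\gamma_i}q_i^{1+\theta_i}$, which is therefore at most $z$. The function $q^{1+\theta_i}-1-(1+\theta_i)(q-1)$ is nonnegative, and is at least $(1+q)/C$ outside $[\frac23,\frac32]$. Thus
\begin{equation}\label{irreg}
\gamma_i(I_i)+\rho_i(I_i)\le C(z-1).
\end{equation}

Let $J$ be a large integer constant, and write $C_J$ for constants that depend on it. We have $\sum_j4^{-j}\1\{|k_i|>2^{-j}\}\le\frac43k_i^2$. Hence there is $\lambda=2^{-j}$, with $J\le j<2J$, such that the sets $U_i=I_i\cup\{|k_i|>\lambda\}$ satisfy
\begin{equation}\label{scale}
\lambda^2\sum_i\rho_i(U_i)\le Cu/J .
\end{equation}
Markov's inequality, \eqref{irreg}, and $f_i\le2+2k_i^2$ give $\gamma_i(U_i)+\pi_i(U_i)\le C_J\Phi$.

Let $S=S(\ba)=\{i:a_i\in U_i\}$, and let $\cB$ be the event $\theta(S)>1$. By \eqref{BL} and nonresonance,
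\begin{equation}\label{bad}
\E_\rho[(1+F)\1_\cB]\le C_J\Phi^{1+\tau}.
\end{equation}
Outside $\cB$, the arithmetic-geometric mean inequality gives $F\le C(1+\sum_jk_j(a_j)^2)$. The marginals of $\rho^\pi$ are the $\pi_i$. So \eqref{irreg} and \eqref{bad} yield
\[
\pi_i(I_i)\le\E_\rho[F\1\{a_i\in I_i\}]\le Cu+C_J\Phi^{1+\tau}.
\]
Use $\gamma_i\le2\rho_i$ outside $I_i$, and $k_i^2\le f_i+1$ on $I_i$. We obtain $h\le Cu+C_J\Phi^{1+\tau}$, and so
\begin{equation}\label{ubig}
\Phi\le\Lambda^\kappa\big(Cu+C_J\Phi^{1+\tau}\big).
\end{equation}

\emph{Step 2: a pointwise inequality.} Let $k^\flat\in\cH$ be obtained by setting $k_i$ to zero on $U_i$. From now on, functions with index $i$ are evaluated at $a_i$. Put $R=F-1-\sum_i\theta_i(f_i-1)$. We claim that
\begin{equation}\label{pointwise}
R\le2\big(\overline{k^\flat}\big)^2-(2-C\lambda)\sum_i\theta_i(k_i^\flat)^2-\frac\tau2\sum_{i\in S}\theta_ik_i^2+C\lambda^2\1\{S\ne\emptyset\}+C(1+F)\1_\cB .
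\end{equation}
If $S=\emptyset$, this is Taylor's formula. If $S\ne\emptyset$, the terms in $k^\flat$ are $O(\lambda^2)$ and can be disregarded. On $\cB$, the claim follows from $k_i^2\le f_i+1$.

It remains to treat the case $S\neq\emptyset$ and $\theta(S)\le1-\tau$. Let $F_S=\prod_{i\in S}f_i^{\theta_i}$. The arithmetic-geometric mean and Cauchy--Schwarz inequalities give $F_S\le(1+\sum_{i\in S}\theta_ik_i)^2$, and then
\[
F_S-1-\sum_{i\in S}\theta_i(f_i-1)\le(\theta(S)-1)\sum_{i\in S}\theta_ik_i^2\le-\tau\sum_{i\in S}\theta_ik_i^2 .
\]
The indices outside $S$ add to $R$ at most $C\lambda|F_S-1|+C\lambda^2$. Moreover, $|F_S-1|\le\sum_{i\in S}(2|k_i|+k_i^2)$. For small $\lambda$, this addition is therefore at most $\frac\tau2\sum_{i\in S}\theta_ik_i^2+C\lambda^2$. This proves \eqref{pointwise}.

\emph{Step 3: conclusion.} Observe that $G_0=\sum_i\theta_i(\E_{\rho_i}f_i-1)=z-1-\E_\rho R$. Integrate \eqref{pointwise}, using \eqref{quad}, \eqref{scale} and \eqref{bad}. If $J$ is large enough, we get
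\[
G_0+2\Theta\|Pk^\flat\|_2^2\ge\frac\tau8\,u-C_J\Phi^{1+\tau}.
\]
Fix such a $J$, and let $m\tau>\kappa+1$. By \eqref{ubig}, the right side is at least $\Phi/(C\Lambda^\kappa)$. So either $G_0\ge\Lambda^{-C}\Phi$, or, by \eqref{kernel}, $|\langle\varphi^v,k^\flat\rangle|\ge\Lambda^{-C}\sqrt\Phi$ for some $v$.

In the second case, use $f_i-1=2k_i+k_i^2$, and $|k_i-k_i^\flat|\le k_i^2/\lambda$ outside $I_i$. They give
\[
|G_v-2\langle\varphi^v,k^\flat\rangle|\le\Lambda^Ch\le\Lambda^C\Phi .
\]
None of these constants depends on $m$. So this error is negligible once $m$ is large enough.
\end{proof}

\subsection{The refinement algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m$ from Lemma~\ref{lem:descent}, and let $\pi$ be a maximizer. Theorem~\ref{thm:list}, applied to $\mu=\rho^\pi$, provides $\gamma\in\cL$ with $\Phi\le\Lambda^{-m}$. Its entries are at least $\varepsilon^2/n$. We use two kinds of steps, both of which preserve this lower bound:
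\begin{align*}
\text{power step:}\quad&\gamma_i\to(1-t)\gamma_i+t\big((1-\varepsilon^2)\rho_i+\varepsilon^2/n\big),&&t=\varepsilon^6/n^2,\\
\text{spectral step:}\quad&\gamma_i\to(1-\varepsilon^2)\gamma_i\big(1+y(\psi_i^v-\E_{\gamma_i}\psi_i^v)\big)+\varepsilon^2/n,&&y=\pm2^{-j}.
\end{align*}

Suppose that $\varepsilon<\Phi\le\Lambda^{-m}$. We use $-\log(1+x)\le-x+x^2$ for $x\ge-1/2$. A power step changes $\Phi$ by at most $-t((1-\varepsilon^2)G_0-2\Theta\varepsilon^2)$. In the first case of Lemma~\ref{lem:descent}, it therefore multiplies $\Phi$ by at most $1-t\Lambda^{-C}$.

A spectral step with $|y|\le\Lambda^{-C}$ changes $\Phi$ by at most $-yG_v+\Lambda^Cy^2+C\varepsilon^2$. In the second case of the lemma, take $y$ with the sign of $G_v$ and with $|y|$ within a factor $2$ of $\Lambda^{-C'}\sqrt\Phi$, for a large constant $C'$. Then $j\le C\Lambda^\kappa$, and $\Phi$ is multiplied by at most $1-\Lambda^{-C}$.

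Consequently, $\Phi\le\varepsilon$ is reached after at most $\Lambda^C$ spectral steps and $\exp(\Lambda^C)$ power steps. Such a sequence is described by its length, the positions of its spectral steps, and their parameters $(v,y)$. This takes $\Lambda^C$ bits. We run all the sequences from all the starting points in $\cL$, which takes time $\exp(s(n)^C)$.

Finite precision causes no difficulty. The estimates above concern one step from the current tuple, so it suffices to perform each step with entrywise relative error $\varepsilon^{10}/n^3$. The freedom in the choice of $I_i$ avoids exact comparisons. The threshold can be chosen at distance at least $1/(Cn)$ from the spectrum of $W$, so $P$ can be computed to the required precision in polynomial time.

The last assertion of the theorem follows from $\delta(\gamma)\le\Phi$.
\end{proof}

\section{Resonant exponents}\label{sec:res}

\subsection{Failure of localization, and approximation within a constant}
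\begin{example}\label{ex:res}
Suppose that $\theta(S)=1$. Let $t_\ba=1$ if all the $a_i$ with $i\in S$ are equal and all the others are $1$. Let $t_\ba=0$ otherwise. By H\"older's inequality, $\nT=1$. For any distribution $u$ on $[n]$, we get a maximizer by taking $\gamma_i=u$ for $i\in S$, and the point mass at $1$ for $i\notin S$. There are $\exp(n/C)$ choices of $u$ at mutual $\ell^1$ distance at least $1/2$. So the conclusion of Theorem~\ref{thm:list} holds for all tensors if and only if $\p$ is nonresonant.
\end{example}

Proposition~\ref{prop:improve} does not require nonresonance, and it still controls the value.

\begin{theorem}\label{thm:const}
Let $\p$ be arbitrary and let $\sigma\in(0,1)$. In time $O(\exp(n^\sigma))$, one can compute $\gamma\in\Gamma$ with $\nT\le(2/\sigma)^{C/\sigma}Z(\gamma)$. The constant $C$ depends on $\p$ only.
\end{theorem}
\begin{proof}
Let $\mu=\rho^\pi$ for a maximizer $\pi$. By \eqref{meang}, hypothesis \eqref{hyp} holds with $c=\xi=0$. Take
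\[
N=1,\qquad M=\lceil n^{\sigma/4}\rceil,\qquad\vartheta=1,\qquad b=\frac{K\log(2/\sigma)}{\sigma\Lambda}.
\]
Then $r_0\le64/\sigma$. For a suitable absolute constant $K$, we have $2^L\le2n^{\sigma/4}$, and so $\ell_*\le n^{\sigma/4}\Lambda^C$.

Here $A_*=\Phi(\mu,\gamma)-\delta(\gamma)$. If $\Phi(\mu,\gamma)\le\Theta\Lambda$, Proposition~\ref{prop:improve} gives $\gamma'\in\cN(\gamma)$ with
\[
\Phi(\mu,\gamma')\le\Phi(\mu,\gamma)-\delta(\gamma)+Cb\Lambda+1,
\]
rounding included. So $\Phi$ can be decreased by at least $1$ whenever $\delta(\gamma)>Cb\Lambda+2$. Starting from the uniform tuple, we reach $\delta(\gamma)\le Cb\Lambda+2$ within $\Theta\Lambda$ rounds. We try all the $\exp(n^{\sigma/2}\Lambda^C)$ possibilities and keep the best tuple.
\end{proof}

\subsection{Integer exponents}
Assume from now on that $p_1=\dots=p_d=p$. We use three known results.
\begin{enumerate}
\item If $\cT$ is symmetric and nonnegative and $p\ge2$, then the maximum in \eqref{defnorm} is attained with $x_1=\dots=x_d$ (Nikiforov \cite[Corollary 5]{Nik19}).
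\item In a graph with clique number $\omega$, two independent and identically distributed random vertices are adjacent with probability at most $1-1/\omega$ (Motzkin and Straus \cite{MS65}).
\item It is NP-hard to approximate $\omega$ within any constant factor \cite{AS98}.
\end{enumerate}
The case $p=2$ of the next theorem is known \cite{Nes03,HL13}.

\begin{theorem}\label{thm:hard}
If $p$ is an integer with $2\le p<d$, then it is NP-hard to approximate $\nT$ within a factor $1+1/n$, even for tensors with entries in $\{0,1\}$.
\end{theorem}
\begin{proof}
Extra modes can be supported on a single index, so we may assume that $d=p+1$. Let $G$ be a graph with clique number $\omega\geq d$. Index each mode by the $p$-element sets of vertices. Set an entry of $\cT$ equal to $1$ if its $d$ indices are the $d$ distinct $p$-subsets of a $d$-clique, and equal to $0$ otherwise. This tensor is symmetric.

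For a tuple $v=(v_1,\dots,v_d)$ of vertices, let $v_{-i}$ be the tuple with $v_i$ omitted. By (1), $\nT=(p!)^{d/p}\lambda$, where
\[
\lambda=\max_y\ \sum_{v}\ \prod_{i=1}^dy(v_{-i}).
\]
Here $v$ runs over the ordered $d$-cliques, and $y$ over the symmetric nonnegative functions of $p$ distinct vertices with $\|y\|_p=1$. Taking $y$ constant on the tuples from a maximum clique, and zero elsewhere, we get
\[
\lambda\ge\frac{\omega-p}{(\omega(\omega-1)\cdots(\omega-p+1))^{1/p}}\ge1-\frac p\omega .
\]

For an upper bound, let $y$ be optimal, and draw $v$ with probability $\prod_iy(v_{-i})/\lambda$. Since $y^p$ is a distribution, $p\,\E\log y(v_{-i})\le-H(v_{-i})$. Hence
\[
\log\lambda\le H(v)-\frac1p\sum_iH(v_{-i})=-\frac1p\Big(H(v)-\sum_iH(v_i\mid v_{-i})\Big)\le-\frac1p\,I(v_1;v_2).
\]
The last step uses the chain rule for $H(v)$, and $I$ denotes mutual information. The vertices $v_1$ and $v_2$ have the same law and are always adjacent. So (2) and data processing give $I(v_1;v_2)\ge-\log(1-1/\omega)\ge1/\omega$. Therefore
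\[
\frac1{2p\omega}\le1-\lambda\le\frac p\omega .
\]
Pad $\cT$ so that $n$ is at least $4p$ times the number of vertices. An approximation of $\nT$ within a factor $1+1/n$ then determines $\omega$ within a factor $O(p^2)$. We conclude by (3).
\end{proof}

\begin{corollary}\label{cor:dich}
Fix $d\ge2$ and a rational $p>1$. Consider the problem of approximating $\nT$ within a factor $1+1/n$, for nonnegative tensors of order $d$. It is NP-hard if $p$ is an integer smaller than $d$. Otherwise it can be solved in time $\exp(n^{o(1)})$, and it is not NP-hard unless ETH fails.
\end{corollary}
\begin{proof}
The first case is Theorem~\ref{thm:hard}. If $p=d$, then $Z$ is concave on $\Gamma$, and the problem is solved in polynomial time by convex programming; compare \cite{FG23}. Every other $p$ is nonresonant, so Theorem~\ref{thm:main} applies. A polynomial time reduction from 3-SAT would then give an algorithm for 3-SAT with subexponential running time.
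\end{proof}

\begin{rem}
For $p\ge2$, the same classification holds for the $p$-spectral radius of $d$-uniform hypergraphs. By (1), this radius is, up to normalization, the spectral norm of the adjacency tensor. The tensor in the proof of Theorem~\ref{thm:hard} is the adjacency tensor of a $(p+1)$-uniform hypergraph. Adding the same $d-p-1$ new vertices to every edge multiplies the radius by a constant that depends only on $p$ and $d$.
\end{rem}

\begin{rem}
Two questions remain open. Can the bound $\exp(s(n)^C)$ in Theorem~\ref{thm:main} be made quasi-polynomial? Can the Euclidean spectral norm of a nonnegative tensor be approximated within every fixed factor $1+\varepsilon$ in time $\exp(n^{o(1)})$? By Example~\ref{ex:res}, an algorithm for the second problem cannot proceed by listing all the maximizers.
\end{rem}

\end{document}
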